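\documentclass[pra,onecolumn,10pt,aps]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tp}{\mathsf{T}}

\begin{document}

\title{Exact transfer function of a hyperbolic secant Bragg beamsplitter\\ with all diffraction orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the diffraction of an atom by a standing light wave with a hyperbolic secant envelope, without truncating the momentum ladder. The Demkov-Kunike solution, so far restricted to two momenta, extends to an operator-valued hypergeometric series. It yields every scattering amplitude for arbitrary Bragg order, Rabi frequency, pulse length and atomic velocity, with an explicit, geometrically decreasing remainder. For first order diffraction, we obtain the leading correction to the two-level transfer matrix in closed form, across the whole Doppler line. We also prove an asymptotic law for the exponentially small losses, including their velocity dependence and a prefactor that grows as a power of the pulse length. Finally, we carry the solution over to Gaussian laser beams in (3+1)D with an explicit error bound.
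\end{abstract}

\maketitle

\section{Introduction}

A matter-wave interferometer can only be understood as well as its beamsplitters and mirrors \cite{Cronin2009}. Many instruments realize these elements by Bragg diffraction from a pulsed standing light wave. Long pulses address a narrow velocity class, while short pulses populate unwanted momenta \cite{Szigeti2012}. Experiments therefore use smooth pulses in the intermediate quasi-Bragg regime, where both aberrations are present.

Analytical descriptions of this regime are approximate. M\"uller \emph{et al.} \cite{Muller2008} developed an adiabatic expansion for resonant atoms, and Gochnauer \emph{et al.} \cite{Gochnauer2019} related the effective Rabi frequency to the Bloch band gap. Siem{\ss} \emph{et al.} \cite{Siemss2020} derived a scattering matrix for any Bragg order from the adiabatic theorem. It contains the Doppler shift to first order, and their loss formula applies to second order diffraction with Gaussian pulses. Recently, Karres \emph{et al.} \cite{Karres2026} retained the full velocity selectivity for rectangular pulses, treating four momentum states to second order in the coupling.

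Closest to the present work is the study of Neumann, Gebbe and Walser \cite{Neumann2021}. They described a hyperbolic secant pulse by the two-level solution of Rosen and Zener \cite{Rosen1932} and of Demkov and Kunike (DK) \cite{Demkov1969}. Further momenta entered through a second order Dyson expansion, whose result was too long to be displayed. They also derived a stretching of the $\pi$-pulse time for rectangular pulses, assumed it to be universal, and simulated Gaussian beams numerically.

Exact multilevel solutions are known for special level schemes, such as three states \cite{Carroll1987} or degenerate manifolds \cite{Kyoseva2006}. Analytic continuation gives partial information on others \cite{Kato2003,Sinitsyn2014}. We are not aware of an exact solution of the complete Bragg ladder for a smooth pulse.

In this article, we state the model in Sec.~\ref{sec:model} and solve it in Sec.~\ref{sec:exact}. In Sec.~\ref{sec:aberr}, we derive formulas for the velocity selectivity, the pulse stretching, the losses and the effect of the beam profile. Section~\ref{sec:compare} compares them with the simulations published in Ref.~\cite{Neumann2021}. The proofs are given in the appendices.

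\section{Pulsed Bragg beamsplitter}\label{sec:model}

\subsection{Momentum ladder}

We adopt the model and the units of Ref.~\cite{Neumann2021}. The excited state is eliminated, and spontaneous emission and atomic interactions are neglected. Lengths are measured in units of $1/2k_L$ and frequencies in units of $\omega_{2r}=4\omega_r=2\hbar k_L^2/M$. In the rest frame of the lattice, the Hamilton operator is
\begin{equation}\label{eq:H3}
H=-\partial_\xi^2-\nabla_\perp^2+f(\tau)V,\qquad
V=\Omega(\vec\varrho)\{1+\cos[\xi+\Phi(\vec\varrho)]\},\qquad
f(\tau)=\sech\frac{\tau}{\tau_S},
\end{equation}
with longitudinal and transverse coordinates $\xi$ and $\vec\varrho$.

Until Sec.~\ref{sec:3d} we consider plane waves, with constant $\Omega>0$ and $\Phi=0$, and omit the uniform light shift. For $N$th order diffraction with Doppler detuning $\kappa$, the lattice couples the wavenumbers $(2m-N+\kappa)k_L$, $m\in\mathbb Z$. With unit vectors $\vec e_m$, the amplitudes obey
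\begin{equation}\label{eq:ladder}
i\dot{\vec g}=[D+\Omega f(\tau)X]\vec g,\qquad
D\vec e_m=\omega_m\vec e_m,\qquad
\omega_m=m(m-N+\kappa),\qquad
X\vec e_m=\tfrac12(\vec e_{m-1}+\vec e_{m+1}).
\end{equation}
Note that $\|X\|=1$. The nominal time is $T=\pi\tau_S$ and the pulse area is $\theta=\Omega T$. We abbreviate
\begin{equation}
\alpha=2a=\Omega\tau_S=\frac{\theta}{\pi},\qquad
\delta=\kappa\tau_S,\qquad c=\frac{1+i\delta}{2},\qquad
z=\frac{1+\tanh(\tau/\tau_S)}{2}.
\end{equation}

\subsection{Transfer function and two-level limit}

The transfer function is the scattering matrix
\begin{equation}\label{eq:Sdef}
S=\lim_{\tau\to\infty}e^{iD\tau}G(\tau,-\tau)e^{iD\tau},\qquad \eta_m=|S_{m0}|^2,
\end{equation}
where $G$ is the propagator of Eq.~\eqref{eq:ladder}. The limit exists because $f$ is integrable. The diffraction efficiency is $\eta_N$.

For $N=1$, keeping only $m=0,1$ gives the known DK solution \cite{Rosen1932,Demkov1969,Neumann2021}
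\begin{gather}
g^{(0)}_0={}_2F_1(a,-a;c;z),\qquad
g^{(0)}_1=\frac{a}{ic}\sqrt{z(1-z)}\;{}_2F_1(1-a,1+a;1+c;z),\label{eq:DK}\\
S^{(0)}_{10}=S^{(0)}_{01}=-i\sin\frac\theta2\,\sech\frac{\kappa T}{2},\qquad
S^{(0)}_{00}=S^{(0)*}_{11}=\frac{\Gamma(c)^2}{\Gamma(c-a)\Gamma(c+a)}.\label{eq:RZ}
\end{gather}

\section{Exact plane-wave solution}\label{sec:exact}

\subsection{Hypergeometric series for the complete ladder}

The substitution behind Eq.~\eqref{eq:DK} does not require two levels. It only requires that the light couples even $m$ to odd $m$. Let $P_e$ and $P_o$ project onto these two sets, and define
\begin{equation}
\Lambda=\tfrac i2\tau_SD,\qquad
\mathsf A=i\alpha(P_o-P_e)X,\qquad
\mathsf C=\Lambda+P_o\left(\tfrac12+i\alpha X\right).
\end{equation}
For all $N$, $\kappa$, $\Omega$ and $\tau_S$, the solution of Eq.~\eqref{eq:ladder} with $\vec g(-\infty)=\vec e_0$ is (cf.\ App.~\ref{app:series})
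\begin{gather}
\vec g(\tau)=\left[(1-z)P_e+\sqrt{z(1-z)}\,P_o\right]\sum_{n=0}^\infty\vec y_nz^n,\label{eq:series}\\
\vec y_n=(n+\mathsf C)^{-1}(n+\mathsf A)\,\vec y_{n-1},\qquad
\vec y_0=\vec e_0-i\alpha\left(\tfrac12+\Lambda\right)^{-1}X\vec e_0.\label{eq:rec}
\end{gather}
The series converges at every finite time. It is a hypergeometric series with noncommuting parameters, of the kind studied for finite matrices by Tirao \cite{Tirao2003}.

No matrix has to be inverted. Let $\nu_m=i\tau_S\omega_m/2$ for even $m$ and $\nu_m=(1+i\tau_S\omega_m)/2$ for odd $m$. Then Eq.~\eqref{eq:rec} updates first the even and then the odd components,
\begin{equation}\label{eq:comp}
(n+\nu_m)\,y_{n,m}=n\,y_{n-1,m}-ia\sum_{l=m\pm1}
\begin{cases}y_{n-1,l},& m\text{ even},\\ y_{n,l}-y_{n-1,l},& m\text{ odd}.\end{cases}
\end{equation}
The vector $\vec y_n$ vanishes for $|m|>2n+1$, so no momentum cutoff is needed.

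\subsection{Scattering amplitudes}

The outgoing amplitudes are given by the infinite ordered product that Eq.~\eqref{eq:rec} generates,
\begin{equation}\label{eq:product}
S_{m0}=\Gamma(1-\nu_m)\lim_{n\to\infty}n^{\nu_m}y_{n,m},\qquad m\in\mathbb Z.
\end{equation}
This is the multilevel form of the Rosen-Zener formula. Indeed, for two levels Eq.~\eqref{eq:comp} gives $y_{n,1}/y_{n-1,1}=(n^2-a^2)/[n(n+c)]$. Euler's product for the Gamma function then yields $S_{10}=-i\Gamma(c)\Gamma(1-c)\sin(\pi a)/\pi$, which is Eq.~\eqref{eq:RZ}.

Time reversal provides a second representation, which converges much faster:
\begin{equation}\label{eq:WW}
S=W^\tp W,\qquad
W_{l0}=\sum_{n=0}^\infty 2^{-n-1}y_{n,l},\qquad
W_{l+j,j}(\kappa)=W_{l0}(\kappa+2j).
\end{equation}
If only the first $K\ge5\alpha$ terms are kept, the error of each element of $S$ is at most $2\epsilon_K+\epsilon_K^2$, where
\begin{equation}\label{eq:remainder}
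\epsilon_K=(1+2\alpha)\binom{K+\alpha}{K}^{2}2^{1-K}.
\end{equation}
This bound depends only on the pulse area. It is uniform in the Bragg order and the velocity, and it holds from the Raman-Nath to the deep-Bragg regime. For $\theta\le\pi$, forty terms guarantee an error below $2\times10^{-8}$. For $\theta\le5\pi$, one hundred terms guarantee $10^{-12}$. In particular, Eq.~\eqref{eq:WW} gives the losses and diffraction phases of higher order pulses without any adiabatic assumption.

\section{Aberration analysis}\label{sec:aberr}

In Secs.~\ref{sec:velocity} to \ref{sec:loss}, we extract explicit formulas for first order diffraction, $N=1$, with long pulses. We keep the area $\theta$ and the scaled detuning $\delta$ fixed as $\tau_S\to\infty$. Thus $\Omega$ is small, but $\kappa T$ need not be.

\subsection{Velocity selectivity}\label{sec:velocity}

Within the beamsplitter manifold $j,k\in\{0,1\}$, the transfer matrix is (cf.\ App.~\ref{app:closed})
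\begin{equation}\label{eq:Sclosed}
S_{jk}=e^{i\alpha\Omega/4}\left\{1-\frac{\Omega^2}{32}\left[\left(1+\frac{5\delta^2}{1-\alpha^2}\right)\alpha\partial_\alpha
+i(j+k-1)\,\delta\,\frac{4+\alpha^2}{1-\alpha^2}\right]\right\}S^{(0)}_{jk}+O(\tau_S^{-3}).
\end{equation}
The derivative is taken at fixed $\delta$. The singularity at $\alpha=1$ is removable, because there $\partial_\alpha S^{(0)}_{10}=0$ and $\partial_\alpha S^{(0)}_{00}=iS^{(0)}_{00}/\delta$. The diffraction efficiency is elementary,
\begin{equation}\label{eq:eta}
\eta_1=\sech^2\frac{\kappa T}{2}\left[\sin^2\frac\theta2-\frac{\Omega^2\,\theta\sin\theta}{64}\left(1+\frac{5\kappa^2T^2}{\pi^2-\theta^2}\right)\right]+O(\tau_S^{-4}).
\end{equation}
Both remainders are uniform for bounded $\theta$ and $\delta$. For a mirror, $\theta=\pi$, this becomes
\begin{equation}\label{eq:mirror}
\eta_1=\left(1-\frac{5\pi^2}{128}\kappa^2\right)\sech^2\frac{\kappa T}{2}+O(\Omega^4).
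\end{equation}
Hence the off-resonant momenta narrow the velocity acceptance. This effect is absent at first order in the Doppler shift.

\subsection{Stretching of the $\pi$ pulse}

The effective generator \eqref{eq:heff} holds for any smooth envelope that is integrable together with all its derivatives. At $\kappa=0$, it rotates the state by the angle $\int\dd\tau\,(\Omega f-\Omega^3f^3/16)$. A mirror pulse must therefore be stretched by
\begin{equation}\label{eq:zeta}
\zeta_\pi=1+\frac{\Omega^2}{16}\,\frac{\int f^3\dd\tau}{\int f\,\dd\tau}+O(\Omega^3).
\end{equation}
The ratio of the integrals is $1/2$ for sech pulses and $1/\sqrt3$ for Gaussian pulses. The rectangular value $\zeta_\pi\approx1+\Omega^2/16$ of Ref.~\cite{Neumann2021} is thus not universal. Equation~\eqref{eq:zeta} is implicit in the band-gap picture of Refs.~\cite{Gochnauer2019,Siemss2020}. The new content of Eq.~\eqref{eq:Sclosed} is its dependence on the velocity.

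\subsection{Losses into off-resonant orders}\label{sec:loss}

The losses are smaller than any power of $\Omega$. For any $N$, $\kappa$, $\tau_S$ and any threshold $\Delta\ge4\Omega/\pi$, they obey (cf.\ App.~\ref{app:loss})
\begin{equation}\label{eq:bound}
\sum_{m:\,\omega_m\ge\Delta}\eta_m\le\left(\frac{e\Delta}{\Omega}\right)^{4\alpha}e^{-\Delta T}.
\end{equation}
For $N=1$, the leading channels are $m=-1$ and $m=2$, with $\omega_{-1}=2-\kappa$ and $\omega_2=2+2\kappa$. For fixed $0<\theta<2\pi$ and fixed $\delta$, their amplitudes are
\begin{equation}\label{eq:loss}
S_{m0}=-i\sqrt\pi\,e^{-i\pi a/2}\rho(a)\,
\frac{\Gamma(a+\frac12)\,\Gamma(c)}{\Gamma(a)\,\Gamma(c+a)}\,
(4\tau_S)^a\,e^{-\omega_mT/2}\,[1+o(1)],\qquad\tau_S\to\infty.
\end{equation}
The entire ladder contributes to the constant $\rho(a)=\lim_{n}\rho_{1,n}>0$. It is defined by the initial values $\rho_{1,0}=1$ and $\rho_{j,0}=0$ for $j\geq2$, and by
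\begin{equation}\label{eq:rho}
\begin{aligned}
\rho_{1,n}&=\left[1-\frac{a^2}{n(n+a)}\right]\rho_{1,n-1}+\frac{a}{n+a}\,\rho_{2,n-1},\\
\frac{j(j+1)}{2}\,\rho_{j,n}&=\rho_{j,n-1}+\frac{a}{n+a}\,(\rho_{j-1,n-1}+\rho_{j+1,n-1}),\qquad j\ge2.
\end{aligned}
\end{equation}
For a mirror, the Gamma functions reduce to
\begin{equation}\label{eq:mirrorloss}
\eta_m=4\rho(\tfrac12)^2\,T\,\frac{\tanh(\kappa T/2)}{\kappa T/2}\,e^{-\omega_mT}\,[1+o(1)],\qquad m=-1,2.
\end{equation}
The first iterates for $a=1/2$ are $\rho_{1,n}=1$, $0.833$, $0.814$, $0.808$, $0.804$, $0.802$, $0.800$. Extrapolating their $1/n$ tail gives the estimate $\rho(\frac12)\approx0.79$.

The Fourier spectrum of the pulse would suggest a loss $\theta^2e^{-2T}$ on resonance. The true loss is larger by a factor proportional to $\tau_S^{\theta/\pi}$. The reason is that the transition is governed by the pole of $f$ at $\tau=iT/2$, where the resonant amplitudes \eqref{eq:DK} have grown to order $\tau_S^a$.

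\subsection{Gaussian beams in (3+1)D}\label{sec:3d}

We return to Eq.~\eqref{eq:H3}. If the transverse motion is frozen during the pulse, as for a thin grating, each point $\vec\varrho$ has its own plane-wave problem. Its scattering matrix is
\begin{equation}\label{eq:local}
S^{\rm loc}_{mj}(\kappa,\vec\varrho)=e^{-i\Omega(\vec\varrho)T}\,e^{i(m-j)\Phi(\vec\varrho)}\,S_{mj}\bigl(\kappa,\Omega(\vec\varrho)\bigr),
\end{equation}
with $S$ from Eq.~\eqref{eq:WW}. This operator contains the intensity variation across the cloud, the wavefront curvature and the dipole kick.

Let $S^{\rm 3D}$ be the exact scattering operator of Eq.~\eqref{eq:H3}, and let $\psi$ be a normalized incoming state, freely propagated to $\tau=0$. Then (cf.\ App.~\ref{app:3d})
\begin{equation}\label{eq:3dbound}
\|(S^{\rm 3D}-S^{\rm loc})\psi\|\le\left(2V_1\|\nabla_\perp\psi\|+TV_1^2+V_2\right)\int|\tau|f\,\dd\tau,
\end{equation}
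where $V_1=\sup|\nabla_\perp V|$ and $V_2=\sup|\nabla_\perp^2V|$. For the sech pulse, the integral is below $3.67\,\tau_S^2$. The bound also holds for any other even envelope $f\ge0$, with its own $S$ and $T=\int f\dd\tau$.

Two Gaussian beams, whose waists are a distance $\ell$ apart, give $\Omega(\vec\varrho)=\Omega(0)e^{-2\varrho^2/w^2}$ and $\Phi=(\ell/x_R)\varrho^2/w^2$ up to a constant \cite{Neumann2021}. For $\ell\le0.1\,x_R$, differentiation yields $V_1\le2.5\,\Omega(0)/w$ and $V_2\le17\,\Omega(0)/w^2$. As an example, take the experimental values $w=1.386$\,mm and $k_L=8.056\,\mu$m$^{-1}$ of Ref.~\cite{Neumann2021}, a mirror with $\Omega(0)=1/2$ and $\tau_S=2$, and an rms transverse wavenumber of $0.1\,k_L$ per axis. The error \eqref{eq:3dbound} is then below $1.2\times10^{-4}$, whatever the size and position of the cloud.

\section{Comparison with published simulations}\label{sec:compare}

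The following numbers are evaluations of leading terms. They are consistency checks and carry no error bound.

On resonance, Eq.~\eqref{eq:mirrorloss} gives a total mirror loss of about $16\,\Omega^{-1}e^{-2\pi/\Omega}$. For Rabi frequencies of $2\omega_r$, $3\omega_r$ and $4\omega_r$, this amounts to $0.01\%$, $0.5\%$ and $3\%$. It accounts for the breakdown of the two-level model above $3\omega_r$ observed in Ref.~\cite{Neumann2021}.

The same work reports a (3+1)D simulation of a mirror with a Gaussian temporal envelope. The cloud has width $\sigma_x=w/25$ and is centered at $\varrho=w/2$, with $w=62.5\,\mu$m. To leading order and for any envelope, Eq.~\eqref{eq:local} gives $S_{10}^{\rm loc}\approx-ie^{-i\theta(\vec\varrho)}\sin[\theta(\vec\varrho)/2]$, if we neglect the small curvature. At the cloud, $|\nabla_\perp\theta|=2\pi/w$. This predicts a transverse kick of $0.0125\,\hbar k_L$, compared with the simulated $0.012\,\hbar k_L$. It also lowers the efficiency by the factor $1-(\pi\sigma_x/w)^2$, from the published plane-wave value of $97.8\%$ to $96.3\%$. The simulation gave $96.3\%$.

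\section{Conclusion}

We have extended the Demkov-Kunike description of a Bragg pulse from two momenta to all of them. Equations~\eqref{eq:product} and \eqref{eq:WW} are exact for every Bragg order, velocity and coupling strength. For first order diffraction, Eqs.~\eqref{eq:Sclosed} and \eqref{eq:loss} give the line shape, the phases and the losses explicitly. Equation~\eqref{eq:3dbound} controls the passage to real laser beams.

The exact solution is a convergent series, and it is specific to the sech envelope. The loss law is asymptotic, and we have not bounded its rate of convergence. At a given pulse length, Eq.~\eqref{eq:WW} supplies values with a guaranteed error. A comparable loss law for $N\ge2$ remains open.

\appendix

\section{Hypergeometric solution}\label{app:series}

\paragraph{Recursion.}
With $\tau_S\dot z=2z(1-z)$ and $f=2\sqrt{z(1-z)}$, Eq.~\eqref{eq:ladder} reads
\begin{equation}
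z(1-z)\,\partial_z\vec g=-\left[\Lambda+i\alpha\sqrt{z(1-z)}\,X\right]\vec g.
\end{equation}
We insert $\vec g=(1-z)\vec y^e+\sqrt{z(1-z)}\,\vec y^o$, with $\vec y^{e,o}=P_{e,o}\vec y$, and write $\vartheta=z\partial_z$. Since $X$ exchanges even and odd $m$, the square roots cancel:
\begin{align}
(\vartheta+\Lambda)\vec y^e&=z\left[(\vartheta+1)\vec y^e-i\alpha X\vec y^o\right],\\
(\vartheta+\tfrac12+\Lambda)\vec y^o+i\alpha X\vec y^e&=z\left[(\vartheta+1)\vec y^o+i\alpha X\vec y^e\right].
\end{align}
This is $(\vartheta+\mathsf C)\vec y=z(\vartheta+1+\mathsf A)\vec y$. Comparing powers of $z$ gives the recursion \eqref{eq:rec} and the condition $\mathsf C\vec y_0=0$, which the stated $\vec y_0$ satisfies.

\paragraph{Convergence.}
The diagonal operator $R_n=(n+\Lambda+P_o/2)^{-1}$ has norm at most $1/n$, because $\Lambda$ is imaginary. From $P_oXP_o=0$ follows $(n+\mathsf C)^{-1}=R_n-i\alpha R_nP_oXR_n$. Each step therefore increases the norm by a factor of at most $(1+\alpha/n)^2$, and
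\begin{equation}\label{eq:growth}
\|\vec y_n\|\le(1+2\alpha)\binom{n+\alpha}{n}^2.
\end{equation}
As $\vec y_n$ is supported on $|m|\le2n+1$, the norm of $D\vec y_n$ also grows polynomially. The series can thus be inserted term by term for $|z|<1$. It solves Eq.~\eqref{eq:ladder} and tends to $\vec e_0$ for $z\to0$.

\paragraph{Time reversal.}
The generator in Eq.~\eqref{eq:ladder} is real, symmetric and even in $\tau$, so $G(\tau,0)=G(0,-\tau)^\tp$. Hence $S=W^\tp W$ with the unitary operator $W=\lim_{\tau\to\infty}G(0,-\tau)e^{iD\tau}$. Its column $W\vec e_0$ is Eq.~\eqref{eq:series} at $z=1/2$. The other columns follow from $\omega_{l+j}(\kappa)-\omega_j(\kappa)=\omega_l(\kappa+2j)$. This proves Eq.~\eqref{eq:WW}.

For $n\ge5\alpha$, the bound on $2^{-n-1}\|\vec y_n\|$ from Eq.~\eqref{eq:growth} is multiplied by less than $3/4$ at each step. The omitted part of each column is therefore at most $\epsilon_K$ in norm. The columns are unit vectors, which gives the error $2\epsilon_K+\epsilon_K^2$.

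\paragraph{Product formula.}
In the norm with weight $2^{|m|}$ one has $\|X\|\le2$, so Eq.~\eqref{eq:growth} holds there with $2\alpha$ in place of $\alpha$. Consequently, $\vec y_n=O(n^p)$ in all norms with polynomial weights in $m$, with one exponent $p\in\{\frac34,\frac74,\dots\}$. In each of these norms, Eq.~\eqref{eq:comp} implies
\begin{gather}
n(\vec y^e_n-\vec y^e_{n-1})=-\Lambda\vec y^e_n-i\alpha X\vec y^o_{n-1},\label{eq:diff}\\
\|\vec y^o_n\|\le\frac{n}{n+\frac12}\|\vec y^o_{n-1}\|+\frac Cn\|\vec y^e_n-\vec y^e_{n-1}\|,\qquad
\|\vec y^e_n\|\le\|\vec y^e_{n-1}\|+\frac Cn\|\vec y^o_{n-1}\|.
\end{gather}
These relations give, in turn, $\vec y^e_n-\vec y^e_{n-1}=O(n^{p-1})$, $\vec y^o_n=O(n^{p-1})$ and $\vec y^e_n=O(n^{\max(p-1,0)})$. We repeat the argument until $\vec y^o_n=O(n^{-1/4})$ and $\vec y_n^e=O(1)$. Then Eq.~\eqref{eq:diff} gives $\vec y^e_n-\vec y^e_{n-1}=O(1/n)$.

By Eq.~\eqref{eq:comp}, the increments of $y_{n,m}\Gamma(n+1+\nu_m)/n!$ are now $O(n^{-5/4})$ for both parities. Hence $L_m=\lim_n n^{\nu_m}y_{n,m}$ exists. Comparison with the binomial series shows, for $z\to1$,
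\begin{equation}
\sum_ny_{n,m}z^n=\left[L_m\Gamma(1-\nu_m)+o(1)\right](1-z)^{\nu_m-1}.
\end{equation}
With $1-z\sim e^{-2\tau/\tau_S}$, Eq.~\eqref{eq:series} becomes $g_m=L_m\Gamma(1-\nu_m)e^{-i\omega_m\tau}+o(1)$. This proves Eq.~\eqref{eq:product}. Reading connection coefficients from the late terms of a series is a classical device \cite{Schafke1980}.

\section{Transfer matrix of the beamsplitter manifold}\label{app:closed}

\paragraph{Effective generator.}
We use a time-dependent form of Bloch's wave operator \cite{Bloch1958}. Up to a constant, the generator for $N=1$ is $D_0+U$, where
\begin{equation}
D_0=\operatorname{diag}[m(m-1)],\qquad U=\kappa\operatorname{diag}(m-\tfrac12)+vX,\qquad v=\Omega f.
\end{equation}
Let $P$ project onto $m=0,1$, let $Q=1-P$, and let $\Xi(\tau)$ map the range of $P$ into that of $Q$. The vector $\vec g=(1+\Xi)\vec b$ is a solution if
\begin{equation}\label{eq:wave}
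i\dot{\vec b}=h\vec b,\qquad h=PUP+PU\Xi,\qquad
D_0\Xi=-QUP-QU\Xi+\Xi h+i\dot\Xi.
\end{equation}
Each of $\kappa$, $v$ and $\partial_\tau$ counts as one power of $\varepsilon=1/\tau_S$. Since $D_0\ge2$ on the range of $Q$, the last equation determines $\Xi=\Xi_1+\Xi_2+\dots$ order by order. Each $\Xi_k$ has finitely many nonzero elements, and each term contains $v$ or one of its derivatives.

Truncation after $\Xi_K$ leaves a residual in the Schr\"odinger equation whose norm has a time integral $O(\varepsilon^K)$. Here $\vec b$ is bounded, because $h-h^\dagger$ is uniformly integrable. The exact evolution is unitary and $\Xi(\pm\infty)=0$. By Duhamel's formula, the scattering matrix of $h$ therefore equals $PSP$ up to $O(\varepsilon^K)$.

We use Pauli matrices with $\sigma_z\vec e_1=\vec e_1$, and set $J\vec e_0=\vec e_{-1}$, $J\vec e_1=\vec e_2$. Then $QUP=vJ/2$ and
\begin{gather}
\Xi_1=-\frac v4J,\qquad
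2J^\tp\Xi_2=\frac{3\kappa v}{8}\sigma_z-\frac v8(v\sigma_x+\kappa\sigma_z)-\frac{i\dot v}{4},\\
h=\frac{v\sigma_x+\kappa\sigma_z}{2}-\frac{v^2}{8}-\frac{iv\dot v}{16}+\frac{\kappa v^2}{16}\sigma_z-\frac{v^3}{32}\sigma_x+\dots\label{eq:heff}
\end{gather}
The omitted terms have a time integral $O(\varepsilon^3)$. For constant $v$, Eq.~\eqref{eq:heff} agrees with the Kato matrix of Ref.~\cite{Neumann2021}. The scalar terms produce the factor $\exp(i\int\dd\tau\,v^2/8)=e^{i\alpha\Omega/4}$.

\paragraph{Perturbation integrals.}
Let $s=\tau/\tau_S$. Let $m_x,m_y,m_z$ be the matrix elements of the Pauli matrices between the two-level solution that leaves in channel $j$ and the one that enters in channel $k$. They obey the Bloch equations
\begin{equation}
m_x'=-\delta m_y,\qquad m_y'=\delta m_x-\alpha fm_z,\qquad m_z'=\alpha fm_y,
\end{equation}
and $m_z(\infty)+m_z(-\infty)=2(j+k-1)S_{jk}^{(0)}$. We define
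\begin{equation}
I_1=\int fm_x\,\dd s=2i\,\partial_\alpha S^{(0)}_{jk},\qquad I_2=\int f^2m_z\,\dd s,\qquad I_3=\int f^3m_x\,\dd s.
\end{equation}
The last two terms of Eq.~\eqref{eq:heff} change $S^{(0)}_{jk}$ by $-i(\Omega^2/16)(\delta I_2-\alpha I_3/2)+O(\varepsilon^4)$. We use $f^2=(\tanh s)'$, $f\tanh s=-f'$ and $2f^3=f-f''$. Two integrations by parts in each of $I_2$ and $I_3$ give
\begin{equation}
(1-\alpha^2)I_2=2(j+k-1)S^{(0)}_{jk}-\alpha\delta I_1,\qquad
2I_3=(1+\delta^2)I_1-\alpha\delta I_2.
\end{equation}
Substitution yields Eq.~\eqref{eq:Sclosed} for $\alpha\neq1$. The integrals are continuous in $\alpha$, which covers $\alpha=1$.

\paragraph{Absence of odd orders.}
The construction, followed by a Dyson expansion, gives an asymptotic series in $\varepsilon$ for the scattering matrix of
\begin{equation}
i\partial_s\vec g=\left[D_0/\varepsilon+\delta\operatorname{diag}(m-\tfrac12)+\alpha fX\right]\vec g.
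\end{equation}
It is valid for both signs of $\varepsilon$. The map $g_m\to(-1)^mg^*_{1-m}$ reverses this sign and exchanges the channels $0$ and $1$. Since $S$ is symmetric, $|S_{10}|^2$ is even in $\varepsilon$. Its cubic term vanishes, which gives the remainder in Eq.~\eqref{eq:eta}.

\section{Losses from complex time}\label{app:loss}

As in the theory of adiabatic transitions \cite{Davis1976}, we shift the time contour. The problem near the pole of the pulse is then solved by a Laplace integral, a standard method for Stokes multipliers \cite{Balser1981}.

\paragraph{Shifted contour.}
Replacing $f(\tau)$ by $f(\tau+x)$, with real $x$, multiplies $S_{m0}$ by $e^{-i\omega_mx}$. The Dyson series is analytic in $x$ for $|\operatorname{Im}x|<T/2$, so the identity extends to this strip. Take $x=i(T/2-Y)$ with $0<Y\le T/2$, and write $u=t-iY$ for real $t$. The shifted pulse and its scattering matrix $S^Y$ are
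\begin{equation}\label{eq:shift}
v=\frac{\alpha}{i\tau_S\sinh(u/\tau_S)},\qquad S^Y_{m0}=e^{\omega_m(T/2-Y)}S_{m0}.
\end{equation}
The function $r(t)=|2\tau_S\tanh(u/2\tau_S)|$ increases with $|t|$ and obeys $\alpha\,\partial_t\ln r=-\operatorname{Im}v$. Only $\operatorname{Im}v$ changes the norm of a state, so
\begin{equation}
\|S^Y\|\le\exp\int|\operatorname{Im}v|\,\dd t=\cot^{2\alpha}\frac{Y}{2\tau_S}\le\left(\frac{2\tau_S}{Y}\right)^{2\alpha}.
\end{equation}
The choice $Y=2\alpha/\Delta$ proves Eq.~\eqref{eq:bound}.

\paragraph{Limit of long pulses.}
Now let $N=1$, $0<a<1$ and $m\in\{-1,2\}$. Fix a large $Y$ and let $\tau_S\ge\max(Y,|\delta|)$. Constants $C$ are independent of $Y$ and $\tau_S$. We include $\tau_S=\infty$, where $\kappa=0$, $v=\alpha/(iu)$ and $r=|u|$. Throughout, $|v|\le C/|u|$, $|\dot v|\le C/|u|^2$ and $Y\le r\le C|u|$.

Let $\vec g$ be the incoming solution for the pulse $v$. Let $\vec\gamma$ solve the transposed equation $-i\dot{\vec\gamma}=(D+vX)\vec\gamma$ with $\vec\gamma\sim e^{i\omega_mu}\vec e_m$ for $t\to\infty$. Their product is constant, and by Eq.~\eqref{eq:shift}
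\begin{equation}\label{eq:pair}
e^{\omega_mT/2}S_{m0}=\vec\gamma^\tp\vec g\big|_{t=0}.
\end{equation}

Set $X_0=PXP$. All other neighboring levels are separated by at least $1$, so $[B,D]=X-X_0$ has a bounded solution $B$. The substitution $\vec g=(1+vB)\tilde{\vec g}$ turns the generator into
\begin{equation}
D+vX_0+R,\qquad R=(1+vB)^{-1}\left[v^2(XB-BX_0)-i\dot vB\right],\qquad\|R\|\le\frac{C}{|u|^2}.
\end{equation}
Since $\|X_0\|=1/2$, the propagator $G_0$ of $D+vX_0$ between $t$ and $t'$ has norm at most $[r(t')/r(t)]^a$, in either direction, if $t$ lies between $0$ and $t'$. For $t\le0$,
\begin{equation}\label{eq:volterra}
\tilde{\vec g}(t)=\vec g^{(0)}(t)-i\int_{-\infty}^t\dd t'\,G_0(t,t')R(t')\tilde{\vec g}(t'),
\end{equation}
where $\vec g^{(0)}$ is the continuation of Eq.~\eqref{eq:DK} and $r^a\|\vec g^{(0)}\|\le(2\tau_S)^a$. After multiplication by the weight $r^a$, the kernel is bounded by $C|u'|^{-2}$. The corresponding equation for $(1+vB)^\tp\vec\gamma$ on $t\ge0$ has a kernel bounded by $CY^{-a}|u'|^{a-2}$, without any weight. Both bounds have integrals $O(1/Y)$, because $a<1$. The two Neumann series therefore converge uniformly in $\tau_S$, and $\|\vec\gamma\|\le Ce^{\omega_mY}$ for $t\geq0$.

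At fixed $u$, the variable $z\sim\tau_S/2u$ tends to infinity in the upper half-plane, and $\sqrt{z(1-z)}\sim-iz$. For $q>p$, one has ${}_2F_1(p,q;c;z)\sim\Gamma(c)\Gamma(q-p)(-z)^{-p}/[\Gamma(q)\Gamma(c-p)]$ \cite{Olver2010}. With the duplication formula, Eq.~\eqref{eq:DK} gives
\begin{equation}\label{eq:amp}
\frac{\vec g^{(0)}}{\mathcal A}\to(iu)^{-a}(\vec e_0+\vec e_1),\qquad
\mathcal A=(2\tau_S)^ae^{-i\pi a/2}\frac{\Gamma(a+\frac12)\Gamma(c)}{2\sqrt\pi\,\Gamma(c+a)}.
\end{equation}
The operators $G_0$ and $R$ converge strongly at fixed times. By dominated convergence, $\vec g/\mathcal A$ and $\vec\gamma$ tend to the solutions $\vec g_\infty$ and $\vec\gamma_\infty$ defined by the limiting integral equations. Thus
\begin{equation}\label{eq:M}
e^{\omega_mT/2}S_{m0}/\mathcal A\to\mathcal M=\vec\gamma_\infty^\tp\vec g_\infty.
\end{equation}
The left side does not depend on $Y$, so neither does $\mathcal M$.

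\paragraph{Energy representation.}
The limiting problem is reflection symmetric. In this and the next paragraph, components $j\ge0$ refer to the basis $\vec s_j=\vec e_{-j}+\vec e_{1+j}$. Here $D_0\vec s_j=j(j+1)\vec s_j$, and $X$ acquires the diagonal element $X_{00}=1/2$. Consider
\begin{equation}\label{eq:laplace}
\vec\phi'(E)=\alpha X\vec\psi(E),\qquad\vec\psi=(E-D_0)^{-1}\vec\phi.
\end{equation}
Comparing powers of $E$ shows that
\begin{equation}\label{eq:frob}
\psi_0=\frac{E^{a-1}}{\Gamma(a)}\left[1-a\sum_{n\ge1}\frac{\rho_{1,n-1}}{n}\left(\frac E2\right)^n\right],\qquad
\psi_{j\ge1}=\frac{(-1)^jE^a}{2\Gamma(a)}\sum_{n\ge0}\rho_{j,n}\left(\frac E2\right)^n
\end{equation}
is a solution when Eq.~\eqref{eq:rho} holds.

All coefficients in Eq.~\eqref{eq:rho} are positive. Put $x_n=n\sup_{j\ge2}\rho_{j,n}$. For $n\ge4$,
\begin{equation}
x_n\le\tfrac23x_{n-1}+\tfrac13\rho_{1,n-1},\qquad\rho_{1,n}\le\rho_{1,n-1}+\frac{x_{n-1}}{n(n-1)}.
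\end{equation}
Hence both sequences are bounded, and the series \eqref{eq:frob} converge for $|E|<2$. Moreover, $\rho_{1,n}-\rho_{1,n-1}=O(n^{-2})$, so the limit $\rho$ exists. It satisfies $\rho\ge\prod_{n\ge1}\{1-a^2/[n(n+a)]\}>0$.

The point $E=2$ is a regular singularity of Eq.~\eqref{eq:laplace}, and the next one is $E=6$. Because $X_{11}=0$, the residue $\mathsf N$ at $E=2$ obeys $\mathsf N^2=0$ and has a vanishing row $j=1$. The local solution is $\vec\phi=[1+O(E-2)][1+\mathsf N\ln(E-2)]\vec\phi_*$ with a constant vector $\vec\phi_*$. Therefore, up to a locally integrable function,
\begin{equation}\label{eq:pole}
\vec\psi\simeq\frac{\phi_1(2)}{E-2}\,\vec s_1,\qquad\phi_1(2)=\frac{2^a\rho}{\Gamma(a)}.
\end{equation}
The value of $\phi_1(2)$ follows from Eq.~\eqref{eq:frob} by Abel's theorem.

\paragraph{Value of the constant.}
Take a contour from $E=0$ to $E=4$ that passes above $E=2$ and rejoins the real axis before $E=3$. Let the smooth cutoff $\chi$ equal $1$ up to $E=3$ and vanish near $E=4$. Define
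\begin{equation}
\hat{\vec g}(u)=\int\dd E\,\chi(E)\,e^{-iEu}\,\vec\psi(E).
\end{equation}
Integration by parts, with $\vec\phi(0)=0$, gives
\begin{equation}
\left(i\partial_u-D_0-\frac{\alpha X}{iu}\right)\hat{\vec g}=\frac{1}{iu}\int_3^4\dd E\,\chi'\vec\phi\,e^{-iEu}=O\!\left(e^{-3Y}|u|^{-3}\right).
\end{equation}
For $t\to-\infty$, only the endpoint $E=0$ contributes, and $\hat{\vec g}=(iu)^{-a}\vec s_0+O(|u|^{-a-1})$. So $\hat{\vec g}$ satisfies the same integral equation as $\vec g_\infty$, apart from the small residual. At $t=0$, they differ by $O(e^{-3Y})$.

For $t\to+\infty$, we flatten the contour onto the real axis. Equation~\eqref{eq:pole} and the Riemann-Lebesgue lemma give $\hat{\vec g}=-2\pi i\,\phi_1(2)e^{-2iu}\vec s_1+o(1)$. Since $\|\vec\gamma_\infty\|\le Ce^{2Y}$, the residual changes $\vec\gamma_\infty^\tp\hat{\vec g}$ by $O(e^{-Y})$ between $t=0$ and $t=\infty$. Altogether,
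\begin{equation}
\mathcal M=-2\pi i\,\frac{2^a\rho}{\Gamma(a)}+O(e^{-Y}).
\end{equation}
As $\mathcal M$ is independent of $Y$, the last term vanishes. Equations~\eqref{eq:amp} and \eqref{eq:M} now prove Eq.~\eqref{eq:loss}.

\section{Transverse motion}\label{app:3d}

In the interaction picture of $H_\perp=-\nabla_\perp^2$, the potential in Eq.~\eqref{eq:H3} becomes $V_\tau=e^{iH_\perp\tau}Ve^{-iH_\perp\tau}$. Replacing $V_\tau$ by $V$ gives Eq.~\eqref{eq:local}. Let $\varphi(\tau)$ be the normalized solution of this frozen problem with incoming state $\psi$.

We have $[H_\perp,V]=-2\nabla_\perp V\cdot\nabla_\perp-\nabla_\perp^2V$, and free motion conserves $\|\nabla_\perp\varphi\|$. Therefore
\begin{equation}
\|(V_\tau-V)\varphi\|\le|\tau|\left(2V_1\|\nabla_\perp\varphi\|+V_2\right).
\end{equation}
The gradient $\nabla_\perp\varphi$ obeys the frozen equation with the source $f(\nabla_\perp V)\varphi$. Hence $\|\nabla_\perp\varphi\|\le\|\nabla_\perp\psi\|+V_1F(\tau)$, where $F(\tau)=\int_{-\infty}^\tau f\,\dd\tau'$. Duhamel's formula bounds the left side of Eq.~\eqref{eq:3dbound} by $\int f\,\|(V_\tau-V)\varphi\|\,\dd\tau$. For even $f$, one has $F(\tau)+F(-\tau)=T$, so $F$ may be replaced by $T/2$ in this integral. This proves Eq.~\eqref{eq:3dbound}.

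\end{document}
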